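# Exact Off-Resonant Third-Harmonic Generation in Soliton Lattice Systems of Doped Conducting Polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-frequency third-harmonic generation (THG) of the infinite soliton lattice is obtained exactly, at every concentration, in the continuum Su-Schrieffer-Heeger model. Doping multiplies it by $y^6+18y^2+O(1)$, where $y/2\pi$ is the number of solitons per coherence length. For standard polyacetylene parameters, an explicit error bound places the factor between 320 and 415 at 10 percent doping. The sixth-power law survives excitons bound by a bond-exchange interaction of any strength, and its prefactor, found in closed form, always exceeds 0.9. Without excitons, a long open chain has 8/3 times the THG of a ring, and there is no jump at zero concentration.

**Keywords:** nonlinear optical response, soliton lattice, excitons, doped conducting polymers, exact solution

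Doping a degenerate conjugated polymer creates charged solitons, which strongly change its optical nonlinearity. Harigaya [1,2] treated the Su-Schrieffer-Heeger (SSH) model [3] with Ohno interactions by Hartree-Fock (HF) theory and single-excitation configuration interaction, for up to 120 sites. He found that 10 percent doping raises the off-resonant THG about a hundredfold for two sets of Coulomb parameters. Open chains gave about three times the ring values, and the data suggested a jump at zero concentration.

The other third-order calculations for chains with solitons that we know of are also numerical [4–6]. Analytic results exist for the undoped chain [7,8]. For the soliton lattice, the ground state [9] and the linear absorption [10] are known exactly. Inserting its gap into the $(\text{gap})^{-6}$ law of ref. 7 suggests a power law, but this controls neither the other bands nor the excitons.

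Here we solve the third-order problem for the infinite doped chain. We will derive an exact formula for all concentrations, eq. (13), and a closed form with an explicit error bound, eq. (14). We will show that the enhancement does not saturate near $10^2$. It grows as the sixth power of the concentration for every strength of the exchange interaction, eq. (20). Finally, we will determine the effect of chain ends, eq. (22).

These results concern the continuum model [11], with the Coulomb interaction kept in the bond-exchange channel. Hartree terms and the long-range Ohno tail are omitted, so we do not solve the lattice model of ref. 1 itself.

We set $e=\hbar v_F=1$, where $\hbar v_F=2ta$, $t$ is the hopping integral and $a$ the bond length. Electrons of either spin obey

$$H=-i\sigma_2\partial_x+\Delta(x)\sigma_1+V(x),\tag{1}$$

where $V=Fx$ in a uniform field. The order parameter $\Delta$ is the sum of a lattice part $\Delta_L$ and an exchange part. The HF energy per length is

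$$\mathcal E=w[\Delta]+\frac{\langle\Delta_L^2\rangle}{2\pi\lambda}+\frac{\langle(\Delta-\Delta_L)^2\rangle}{2\pi\lambda_X}.\tag{2}$$

Here $w=\sum_kw_kF^k$ is the energy of the occupied states of eq. (1), and brackets denote spatial means. The constant $\lambda$ is the electron-phonon coupling, and $\lambda_X$ is proportional to the nearest-neighbour Coulomb integral.

The lattice cannot follow an optical field, so $\Delta_L$ is held at its zero-field value while $\Delta$ is reoptimized. This is static time-dependent HF theory, which sums the electron-hole ladder. If $\Delta_s$ is the zero-field solution, eq. (2) becomes, up to a constant,

$$\mathcal E=w[\Delta]+\frac{\langle\Delta^2\rangle}{\pi}\ln\frac{2\Lambda}{\Delta_0}+\frac{\nu}{2\pi}\langle(\Delta-\Delta_s)^2\rangle,\qquad \nu=\frac1{\lambda_X}-\frac1{\lambda+\lambda_X}.\tag{3}$$

The undoped gap is $2\Delta_0$, and the cutoff $\Lambda$ is removed at fixed $\Delta_0$ and $\nu$. Excitons are absent for $\nu=\infty$. The zero-frequency THG, $\chi^{(3)}$, is $-4$ times the coefficient of $F^4$ in the optimized energy. We write $R$ for its ratio to the undoped value.

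The soliton lattice with spacing $\ell$, that is, concentration $a/\ell$, is [9]

$$\Delta_s=(E_2-E_1)\,{\rm sn}[(E_1+E_2)x,k],\quad k=\frac{E_2-E_1}{E_2+E_1},\quad \ell=\frac{2\mathbf K(k)}{E_1+E_2},\quad E_2^2-E_1^2=\Delta_0^2.\tag{4}$$

Its spectrum consists of $|E|\le E_1$ and $|E|\ge E_2$. We put the Fermi level in $(E_1,E_2)$; hole doping is equivalent. Let $q=e^{-\eta}$ be the nome of $k$, and let $G=2\pi/\ell$ and $\xi=1/\Delta_0$. The fundamental harmonic of $\Delta_s$ is $2M\sin(Gx/2)$, and

$$M=\frac{G\sqrt q}{1-q},\qquad y\equiv\frac{2\pi\xi}{\ell}=\frac{2}{\theta_2(q)\theta_3(q)}.\tag{5}$$

We calculate $w$ by adiabatic perturbation theory. A small localized $V$ changes the energy by

$$-\frac1{\pi i}\int dE\,\ln\det\frac{H-E}{H_{V=0}-E},$$

with the contour running from $-i\infty$ to $i\infty$ through the Fermi gap. The determinant is the factor by which $V$ changes the growth of the solution that decays to the left [12].

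Write the eigenvalue equation at $V=0$ as $\psi'=\mathcal L\psi$, with $\mathcal L=iE\sigma_2-\Delta\sigma_3$. For $V\neq0$ put $\psi=\Phi(x,E-V(x))\gamma$, where the frame $\Phi$ has unit determinant. Then $\gamma'=Z\gamma$, with

$$Z=\Phi^{-1}\mathcal L\Phi-\Phi^{-1}\Phi'+V'A,\qquad A=\Phi^{-1}\partial_E\Phi .$$

The ratio $\gamma_2/\gamma_1=\rho(x,E-V(x))$ obeys

$$\rho'-V'\partial_E\rho=Z_{21}-2Z_{11}\rho-Z_{12}\rho^2,\tag{6}$$

and $(\ln\gamma_1)'=Z_{11}+Z_{12}\rho$. Shifting the contour by $V(x)$ at each $x$ leaves only $V'$, apart from a $\Delta$-independent term at most quadratic in $V$. For $V'=F$ we therefore solve eq. (6) in powers of $F$ with periodic coefficients, and

$$w=-\frac1{\pi i}\int dE\,\langle Z_{11}+Z_{12}\rho\rangle.\tag{7}$$

A change of frame adds only total derivatives. For constant $\Delta=r$, eq. (7) gives the known Heisenberg-Euler coefficients (compare ref. 7):

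$$w_2=-\frac1{6\pi r^2},\qquad w_3=0,\qquad w_4=-\frac1{45\pi r^6}.\tag{8}$$

We first treat $\nu=\infty$ at arbitrary concentration. Since $\Delta_s$ is odd and changes sign under $x\to x+\ell$, the Floquet solutions can be written $e^{\pm\kappa x}\phi_\pm$, with

$${\rm Re}\,\kappa>0,\qquad \phi_+(x+\ell)=\pm i\sigma_2\phi_+(x),\qquad \phi_-(x)=\sigma_3\phi_+(-x).$$

They are Lamé functions, meromorphic in $x$ [13]. Choose $\Phi=(\phi_+,\phi_-)$, so that $Z=\kappa\sigma_3+FA$. The matrix $A$ has period $\ell$, $A_{11}$ is odd, and $A_{12}(x)=A_{21}(-x)$. Differentiating $\Phi'=\mathcal L\Phi-\kappa\Phi\sigma_3$ in $E$ gives

$$A_{11}'=\phi_+\!\cdot\phi_--\partial_E\kappa,\qquad A_{21}'+2\kappa A_{21}=-\phi_+\!\cdot\phi_+,\tag{9}$$

where the products involve no complex conjugation. The first product is the known diagonal resolvent [14],

$$\phi_+\!\cdot\phi_-=\frac{E^2+(\Delta_s^2-E_1^2-E_2^2)/2}{Y},\qquad Y^2=(E^2-E_1^2)(E_2^2-E^2),\tag{10}$$

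with $Y<0$ in the Fermi gap.

The analytic structure in $x$ now fixes $A$ completely. The function $\Delta_s$ has the imaginary period $2i\ell'$, where $\ell'=\eta/G$, and one pole per cell, at $i\ell'$, with residue 1. There the first components of $\phi_\pm$ have simple poles, with residues $p_\pm$, and the second components are regular. Equation (10) gives $p_+p_-=1/2Y$. By eq. (9), $A_{11}$ and $A_{21}$ have simple poles with residues $-1/2Y$ and $p_+^2$.

Translation by $2i\ell'$ commutes with the real translations, so it multiplies $\phi_\pm$ by factors $e^{\pm\zeta}$. Hence

$$A_{11}(x+2i\ell')=A_{11}(x)+\partial_E\zeta,\qquad A_{21}(x+2i\ell')=e^{2\zeta}A_{21}(x).$$

The relation $\phi_-(x)=\sigma_3\phi_+(-x)$ gives $p_-=-e^{-\zeta}p_+$, and thus $p_+^2=-e^\zeta/2Y$.

Integrate $A_{11}e^{-inGx}$ and $A_{21}e^{-inGx}$ around one cell. The $n=0$ integral of $A_{11}$ gives $\partial_E\zeta=iG/2Y$. The others give the Fourier coefficients

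$$(A_{11})_n=\tfrac12 g_n\,\partial_E\zeta,\quad (A_{21})_n=\tfrac12f_n\,\partial_E\zeta,\qquad g_n=\frac1{\sinh n\eta},\quad f_n=\frac1{\sinh(\zeta+n\eta)},\tag{11}$$

with $g_0=0$. The overall sign of $A_{21}$ cancels from $w$. Functions of this type also occur in the elliptic Calogero-Moser Lax matrix [15].

The two Floquet solutions merge at $E_2$, so we may take $\zeta(E_2)=0$. Integrating $\partial_E\zeta=iG/2Y$ and $\partial_E\kappa=\langle\phi_+\cdot\phi_-\rangle$ shows that $E/E_2$ and $\kappa/E_2$ are the Jacobi dn and zeta functions of $-2iE_2\zeta/G$, with nome $\sqrt q$. Their Fourier series give $dE/d\zeta=GQ/2$ and $2\kappa=-iGP$, where

$$Q=\sum_{j\ge1}\frac{j\sinh j\zeta}{\cosh(j\eta/2)},\qquad P=\sum_{j\ge1}\frac{\sinh j\zeta}{\sinh(j\eta/2)}.\tag{12}$$

The energy contour becomes a path $\Gamma$ from $-\eta/2$ to $\eta/2$ in the rectangle $|{\rm Re}\,\zeta|<\eta/2$, $0<{\rm Im}\,\zeta<\pi$.

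Define

$$d_n=Q(P-n),\qquad \tau_n=f_n/d_n,\qquad (\nabla\tau)_n=\partial_\zeta\tau_n-\sum_mg_{n-m}\tau_m .$$

Equation (6) now reads

$$d_n\rho_n=\frac{2iF}{G^2}\Big[\frac{f_n}2+(\nabla\rho)_n-\frac12\sum_{j,m}f_{j+m-n}\rho_j\rho_m\Big].$$

In powers of $2iF/G^2$, the first three coefficients of $\rho$ are

$$\rho^{(1)}=\frac\tau2,\qquad \rho^{(2)}=\frac{\nabla\tau}{2d},\qquad \rho^{(3)}_n=\frac1{d_n}\Big[(\nabla\rho^{(2)})_n-\frac18\sum_{j,m}f_{j+m-n}\tau_j\tau_m\Big].$$

We insert $\rho^{(3)}$ into eq. (7). The operator $\nabla$ is antisymmetric under $\int d\zeta\sum_n$, because $g_n$ is odd and $\tau$ vanishes at the ends of $\Gamma$. One partial integration gives the exact THG at every concentration:

$$\boxed{\chi^{(3)}=\frac{2I}{\pi G^6},\qquad I=\int_\Gamma d\zeta\Big[4\sum_n\frac{(\nabla\tau)_n^2}{d_n}+\sum_{j,m,n}f_{j+m-n}\tau_j\tau_m\tau_n\Big].}\tag{13}$$

The sums converge exponentially and contain all interband and intraband processes.

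Next we extract the concentration dependence. We will prove that, for $q\le1/40$, and in particular for $y\ge2.4$,

$$\boxed{R=\Big(\frac{\Delta_0}{M}\Big)^6(1+\epsilon),\qquad|\epsilon|\le40\,q^{3/2}.}\tag{14}$$

Put $h=\sqrt q$ and $\mu=2h/(1-q)=2M/G$, so that $\mu\le0.325$. The key step is to choose $\Gamma$ as

$$e^\zeta=\frac{ie^s+h}{1+ihe^s},\qquad-\infty<s<\infty .$$

Write $S=\sinh s$ and $C=\cosh s$, and let primes denote $d/ds$. Direct substitution gives

$$J\equiv\zeta'=\frac{1-q}{1+q+2ihS},\qquad\sinh\zeta=iCJ,\qquad1+q-2h\cosh\zeta=(1-q)J.\tag{15}$$

Also $|J|^{-2}=1+\mu^2C^2$, $J'=-i\mu CJ^2$, and $|{\rm Re}\,\zeta|\le\min(|s|,\eta/2)$.

Expand the denominators of eq. (12) geometrically and sum over $j$. Then $P=i\mu C(1+\delta_P)$ and $JQ=i\mu C(1+\delta_Q)$, where

$$\delta_P=\sum_{l\ge1}q^l\Omega_l,\qquad\delta_Q=\sum_{l\ge1}(-q)^l\,\frac{1-q^{2l+1}}{1-q}\,\Omega_l^2,\tag{16}$$

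$$\frac1{\Omega_l}=q^l+\frac{(1-q^l)(1-q^{l+1})}{(1-q)^2}(1+q+2ihS).$$

We have ${\rm Re}(1/\Omega_l)\ge1+3q$ and $|\Omega_l'|\le\min(1,2hC)|\Omega_l|$. Therefore $|\delta_P|$, $|\delta_Q|$ and $|\delta_P'|$ are at most $q$, and $|\delta_Q'|\le2q$.

Define $1+\delta=(1+\delta_P)(1+\delta_Q)$, $b=1/(1+\delta)$ and $\vartheta=b\delta'$. Then $|b|\le1.06$ and $|\vartheta|\le0.08$.

The leading terms of $\delta$ nearly cancel. It equals $q\Omega_1(1-\Omega_1)$ plus four pieces: $-(q^2+q^3)\Omega_1^2$, the two tails $l\ge2$, and $\delta_P\delta_Q$. Each piece is at most $q^2$, and their degrees in the $\Omega_l$ are 2, 1, 2 and 3. Since $|1-\Omega_1|\le3q+2h|S|$ and $|1-2\Omega_1|\le1$,

$$|\delta|\le2hq|S|+7q^2\le2.4q^{3/2}C,\qquad|\delta'|\le2hqC(1+8q)\le2.4q^{3/2}C.\tag{17}$$

In the variable $s$, the integrand of $I$ is

$$4\sum_n \frac{u_n^2}{Jd_n}+\sum_{j,m,n} Jf_{j+m-n}\tau_j\tau_m\tau_n,\qquad u_n=\tau_n'-J\sum_m g_{n-m}\tau_m .$$

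We have $Jf_0=-i/C$, $Jd_0=-\mu^2C^2/b$ and $\tau_0=ib/(\mu^2C^3)$. The terms with all indices zero therefore give

$$I_0=\mu^{-6}\int\frac{ds}{C^{10}}\,b^3\big[4(3S+C\vartheta)^2-1\big].$$

For $\delta=0$ the integral is $128/45$. Using $|b^3-1|\le3.4|\delta|$ and eq. (17), we obtain

$$\Big|\mu^6I_0-\frac{128}{45}\Big|\le q^{3/2}\int ds\Big[8.16\,\frac{36S^2+1}{C^9}+3.06\Big(\frac{24|S|}{C^8}+\frac{0.32}{C^7}\Big)\Big]<66q^{3/2}.\tag{18}$$

For the remaining terms, let $\|\cdot\|$ denote the sum of moduli over $n\ne0$. For $n\ge1$ we have $|f_{\pm n}|\le2q^ne^{\mp{\rm Re}\,\zeta}/(1-q)$, so $\|f\|\le\mu^2C$. Likewise $\|g\|\le\mu^2$, $|g_n|\le\mu^2/2$, and $|Jf_n|\le1/C$ for all $n$.

Since $P$ is nearly imaginary, $|P-n|\ge\max[\sqrt{1-q^2},(1-q)\mu C]$ for $n\ne0$. Thus $|Jd_n|\ge\mu C/1.03$ and $\|\tau\|\le1.03\mu$. Moreover,

$$\frac{\tau_n'}{\tau_n}=\Big[\frac{J'}J-J\coth(\zeta+n\eta)\Big]-\frac{(JQ)'}{JQ}-\frac{P'}{P-n},$$

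and for $n\neq0$ the three parts are bounded by 1.46, 1.06 and 1.08. It follows that

$$\|u\|\le3.71\mu+\mu^2(|\tau_0|+\|\tau\|)\le1.25+1.06/C^3,\qquad |u_0-\tau_0'|\le0.52\mu^3 .$$

For $n=0$ we use $|\tau_0|\le1.06/(\mu^2C^3)$ and $|\tau_0'|\le|\tau_0|(3|S|/C+0.08)$.

The difference $I-I_0$ consists of four groups.

- The quadratic terms with $n\neq0$ are bounded by $4.12\|u\|^2/(\mu C)$, and integrate to less than $40/\mu$.
- Replacing $\tau_0'$ by $u_0$ costs at most $4.24(1.04\mu^3|\tau_0'|+0.28\mu^6)/(\mu^2C^2)$, which integrates to less than $6.1/\mu$.
- The cubic terms with one nonzero index are bounded by $3|\tau_0|^2\|f\|\|\tau\|$, and give less than $4.1/\mu$.
- The other cubic terms are bounded by $(3|\tau_0|\|\tau\|^2+\|\tau\|^3)/C$, and give less than $1.6/\mu$.

Hence $\mu^6|I-I_0|<52\mu^5<47.4q^{3/2}$. Together with eq. (18), this gives $\chi^{(3)}=4(1+\epsilon)/(45\pi M^6)$ with $|\epsilon|<40q^{3/2}$. The undoped value is $4/(45\pi\Delta_0^6)$ by eq. (8), which proves eq. (14).

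Equation (5) gives $q=y^{-4}[1+O(q)]$ and $\Delta_0/M=y[1+3q+O(q^2)]$. Therefore

$$R=y^6+18y^2+O(1).\tag{19}$$

The SSH parameters of ref. 1, without Coulomb terms, give $\Delta_0\approx0.9$ eV and $\xi\approx4a$. Take $\xi=4a$. At 10 percent doping, $y=0.8\pi$, $q=0.02119$ and $(\Delta_0/M)^6=367$, so $320<R<415$. At 15 percent, $R=3.13\times10^3$ to within 1.5 percent.

We now include the excitons. We will show that for every fixed $0<\nu<\infty$, as $y\to\infty$,

$$\boxed{\begin{aligned}R&=X(\nu)\,y^6\,[1+O(y^{-2}\ln y)],\\ X(\nu)&=\frac{4+2\nu}{9+2\nu}\Big[1+\frac{15}{64\nu^3}+\frac{5(3+4\nu)^2}{64\nu^2(1+\nu)}\Big].\end{aligned}}\tag{20}$$

Take $\Delta_0^2/G$ as the energy unit, so that $G=y^2$ and $\Delta_s=2\sin(Gx/2)+O(G^{-2})$. The field preserves $\Delta(x+\ell)=-\Delta(x)$, so we write

$$\Delta=\sum_{j\ \rm odd}\Delta_je^{ijGx/2},$$

with fundamental harmonic $2r\sin(Gx/2+\varphi)$. We let $(r,\varphi,\{\Delta_j\}_{|j|\ge3})$ range over a small fixed complex ball about $(1,0,0)$, in the square-sum norm.

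The rotation $e^{i\sigma_2Gx/4}$ turns $\mathcal L$ into

$$i\varepsilon\sigma_2-r(\sigma_1\cos\varphi+\sigma_3\sin\varphi),\qquad\varepsilon=E-G/4,$$

plus a term of zero mean. Diagonalize the constant part by a bounded frame that tends to $\Delta$-independent eigenvectors of $\sigma_2$ at the ends of the contour $\varepsilon=i\omega$. Then

$$Z=\kappa\sigma_3+N(x)+FA,\qquad \kappa=\sqrt{r^2-\varepsilon^2}.$$

Here $N$ has zero mean and bounded $L^2$ norm, while $A$ is independent of $x$ and is $O((1+|\omega|)^{-2})$. These bounds persist in discs about $i\omega$ of radius proportional to $1+|\omega|$.

Let $\mathcal D=(\partial_x+2\kappa)^{-1}$. On constants it is $O((1+|\omega|)^{-1})$. On zero-mean functions its norm is $O((G+|\omega|)^{-1})$ in $L^2$, and $O(G^{-1/2}(G+|\omega|)^{-1/2})$ from $L^2$ to $L^\infty$. Because $N$ has zero mean, $(\mathcal DN_{11})^2=O(1/G)$ on $L^\infty$. Equation (6) can therefore be solved by iteration.

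At $F=0$ this yields

$$\langle N_{12}\rho\rangle=\langle N_{12}\mathcal DN_{21}\rangle+O\big(G^{-1/2}(G+|\omega|)^{-3/2}\big).$$

Replacing the frame by its limit and $\kappa$ by $|\omega|$ changes the first term by $O((1+|\omega|)^{-1}(G+|\omega|)^{-1})$. Integrating up to $|\omega|=\Lambda$ and dropping a constant, we find

$$\pi w_0=-r^2\Big(\ln\frac{2\Lambda}r+\frac12\Big)-\sum_{j\ne1}\Delta_j\Delta_{-j}\ln\frac{4\Lambda}{|j-1|G}+O(G^{-1}\ln G).$$

At order $F^k$, the solution for $N=0$ is independent of $x$ and is $O((1+|\omega|)^{-2k-1})$. Multiplying it by $N$ gives a zero-mean source, on which $\mathcal D$ gains a factor $1/G$. Each $\partial_\varepsilon$ gains $(1+|\omega|)^{-1}$ by Cauchy's estimate. Induction on $k$ thus bounds the correction due to $N$ by $O(G^{-1}(1+|\omega|)^{-2k})$ in $L^\infty$.

By eq. (7), $w_1,\dots,w_4$ then differ from their $N=0$ values by $O(1/G)$. These values are eq. (8) and the Fröhlich term $w_1=\mp\varphi/\pi$, which describes a charge density $1/\ell$ displaced by $2\varphi/G$. Its sign is immaterial. Through order $F^4$, eq. (3) becomes

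$$\begin{aligned}\pi\mathcal E={}&r^2\big(\ln r-\tfrac12\big)+\nu(r^2+1-2r\cos\varphi)-F\varphi-\frac{F^2}{6r^2}-\frac{F^4}{45r^6}\\&+\sum_{j\ge3}\Big[\nu+\ln\frac{(j^2-1)y^2}4\Big]\Delta_j\Delta_{-j}+O(G^{-1}\ln G).\end{aligned}\tag{21}$$

The remainder is analytic on the ball, so its derivatives obey the same bound on a smaller ball. The Hessian of the explicit part at $(1,0,0)$ is positive, uniformly in $G$. By the implicit function theorem, dropping the remainder changes the $F^4$ coefficient of the optimized energy by $O(G^{-1}\ln G)$.

In the explicit part the higher harmonics vanish. Eliminating $\varphi$ replaces $-2\nu r\cos\varphi-F\varphi$ by

$$-2\nu r-\frac{F^2}{4\nu r}-\frac{F^4}{192\nu^3r^3}.$$

The terms that determine $r$ are $(1+\nu)(r-1)^2+(r-1)F^2(1/4\nu+1/3)$. After minimizing, the $F^4$ coefficient of $\pi\mathcal E$ is $-1/45$ times the bracket in eq. (20).

In the undoped chain $\Delta=r\Delta_0$ stays uniform. In units of $\Delta_0$, the corresponding terms are $(1+\nu/2)(r-1)^2+(r-1)F^2/3$. They multiply the THG by $(9+2\nu)/(4+2\nu)$. The two energy units differ by the factor $y$, so eq. (20) follows.

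Since $(3+4\nu)^2\ge16\nu(1+\nu)$,

$$X(\nu)\ge\frac{8\nu^2+26\nu+20}{8\nu^2+36\nu}>0.9 .$$

The last step holds because $0.8\nu^2-6.4\nu+20$ has no real root. At given $y$, excitons therefore lower the asymptotic enhancement by less than 10 percent, although exchange also shortens $\xi$. For strong exchange, $X\simeq5/(48\nu^3)$ is large, because the exciton becomes a weakly pinned sliding mode [16].

Finally we consider chain ends, for $\nu=\infty$. Take a chain of length $L$ with bounded $\Delta$, and assume that an interval of fixed width about the Fermi level contains no eigenvalue. The resolvent $\mathcal G$ on the contour then decays exponentially, at a rate proportional to $1+|\omega|$ [17].

The fourth-order energy is $W_4=(4\pi i)^{-1}\int dE\,{\rm Tr}(\mathcal GV)^4$. Regard it as a symmetric form in four potentials. It vanishes when one of them is constant, since the integrand is then an $E$-derivative. Writing $V$ as a superposition of steps gives

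$$W_4=\int\mathcal K(x_1,\dots,x_4)\prod_iV'(x_i)\,dx_i ,$$

where $\mathcal K$ is the form evaluated on unit steps at $x_1,\dots,x_4$.

Subtract 1 from the leftmost step. The resolvent loop must then cross the whole interval spanned by the $x_i$, so $\mathcal K$ decays exponentially with the length of that interval. By the resolvent identity, $\mathcal K$ is also exponentially insensitive to distant changes of the chain. In the infinite lattice, a slowly varying $V'$ identifies the mean of $\int\mathcal K\,dx_2dx_3dx_4$ with $w_4$.

If $\Delta$ approaches $\Delta_s$ exponentially away from the ends, the open chain thus has $W_4=F^4[Lw_4+O(1)]$. For a ring with the field in its plane, as in ref. 2, $V'=F\cos(2\pi x/L)$. The resolvent differs from that of the infinite lattice only by exponentially small image terms. The mean of $\cos^4$ is $3/8$, so whenever $w_4\neq0$,

$$\boxed{\chi^{(3)}_{\rm open}\big/\chi^{(3)}_{\rm ring}=\tfrac83+O(1/L).}\tag{22}$$

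This orientation factor is close to the ratio of about 3 found in ref. 1.

The same locality shows that each isolated soliton or chain end changes $W_4/F^4$ by a bounded amount. Hence $R=1+O(\xi/\ell)$ in the dilute lattice, and $R=1+O(1/L)$ for a gapped open chain with two solitons. In this model the THG has no jump at zero concentration.

In summary, we have obtained the zero-frequency THG of the continuum soliton lattice exactly at all concentrations, with explicit two-sided bounds for $y\ge2.4$. The enhancement by doping grows as the sixth power of the concentration. Bond-exchange excitons of any strength preserve this law and change its prefactor to $X(\nu)>0.9$. Without excitons, long open chains and rings show the same enhancement, and their THG differs by the factor 8/3. The extension to the full Ohno interaction remains open.
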